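\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\PP}{\mathbb P}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
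\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Unbounded relation type]{Unbounded relation type for the Jacobian ideal of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations of the Rees algebra of the Jacobian ideal of a central hyperplane arrangement. They are linear in rank at most three, and Nasrollah Nejad and Simis found an arrangement of rank four that requires one quadric. We describe the module of non-linear equations for every arrangement of rank four, by means of the Hartshorne--Rao module of its Jacobian curve, and we show that their degrees admit no bound: every positive integer is the relation type of such an ideal. Neither the relation type nor the Cohen--Macaulayness of the Rees algebra is determined by the intersection lattice. In our examples of large relation type, the annihilator of $f^s$ is nevertheless generated by operators of order one.
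\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $\cA$ be a central arrangement of $m$ hyperplanes of rank $n$, with defining polynomial $f=\ell_1\cdots\ell_m\in R=k[x_1,\ldots,x_n]$. Write
\[
J_f=(\partial f/\partial x_1,\ldots,\partial f/\partial x_n)
\]
for its Jacobian ideal. Sending $T_i$ to the $i$th partial derivative gives presentations
\[
\cR(J_f)=R[T_1,\ldots,T_n]/\cQ,\qquad \Sym(J_f)=R[T_1,\ldots,T_n]/\cL
\]
of the Rees algebra and the symmetric algebra, where $\cL$ is generated by the elements of $\cQ$ of $T$-degree one. The \emph{relation type} of $J_f$ is the least $e$ such that $\cQ$ is generated in $T$-degrees at most $e$. Relation type one means that $J_f$ is of \emph{linear type}.

Burity, Simis and Toh\u aneanu proved that $J_f$ is of linear type in rank at most three, and conjectured the same in every rank \cite[Proposition 2.14, Conjecture 2.12]{BST}. Tame arrangements have this property by a theorem of Walther \cite[Corollary 3.23]{W}; see \cite{CDFV} for an analogue concerning critical points of master functions. Nasrollah Nejad and Simis \cite{NS} disproved the conjecture with nine planes in $\PP^3$. In their example $\cQ$ is obtained from $\cL$ by adding one quadratic Pfaffian, and the Rees algebra is Gorenstein. So the failure is mild, and one may hope that a weaker form of the conjecture survives.

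\begin{Question}\label{q1}
Is the relation type of $J_f$ bounded in terms of the rank? Is it determined by the intersection lattice? Is $\cR(J_f)$ always Cohen--Macaulay?
\end{Question}

There is a companion problem for differential operators. If $J_f$ is of linear type, then the annihilator of $f^s$ is generated by operators of order one \cite{CN,W}, and Walther found a non-tame arrangement for which this conclusion fails \cite[Example 5.7]{W}.

\begin{Question}\label{q2}
If the annihilator of $f^s$ is generated in order one, must $J_f$ be of linear type?
\end{Question}

The purpose of this paper is to answer all these questions negatively, already in rank four. For every $e\geq2$ we construct an arrangement of rank four over $\mathbb Q$ with
\[
\cQ=(\cL,P_2,P_3,\ldots,P_e),\qquad \deg_TP_j=j,
\]
where no $P_j$ can be omitted. Moving one of its planes, without changing the lattice, lowers the relation type to two. For $e\geq3$ the Rees algebra is not Cohen--Macaulay (Theorem~\ref{main}). For every $e$, the annihilator of $f^s$ is generated in order one (Theorem~\ref{ann}).

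These results come from a description of $\cQ/\cL$ that holds for all arrangements of rank four. Section~\ref{s2} identifies it with the kernel of a matrix of linear forms in the $T_i$, acting on the dual $N$ of the Hartshorne--Rao module of the Jacobian curve. It also shows that the Rees algebra is Cohen--Macaulay exactly when this matrix is zero. Section~\ref{s3} contains the two main steps. The Hartshorne--Rao module of any union of lines is realized as $N$, for an arrangement whose matrix is zero. Adding one plane $h=0$ in general position then turns the kernel into that of multiplication by the generic linear form $\sum x_iT_i$ on $N/hN$. Section~\ref{s4} treats the annihilator.

We use the approximation complex of Herzog, Simis and Vasconcelos \cite{HSV}. Computing the torsion of a symmetric algebra from the local cohomology of that complex is a known method, see \cite{BJ}, and its relation to logarithmic forms appears in \cite{W}. The Hartshorne--Rao module of the Jacobian curve was studied by Migliore, Nagel and Schenck \cite{MNS}, who realized every module concentrated in one degree.

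\section{The equations in rank four}\label{s2}

From now on $n=4$, unless stated otherwise. Put $\fm=(x_1,\ldots,x_4)$ and $S=k[T_1,\ldots,T_4]$. For an $R$-module $W$ write $W[T]=W\otimes_kS$. A shift of the $x$-grading is denoted by $(j)$, and a shift of the $T$-grading by $\sh{j}$.

Let $\Omega^p$ be the module of polynomial $p$-forms, with $\deg dx_i=1$. The modules of logarithmic forms and derivations are
\[
\Omega^p(\cA)=\{\eta\in f^{-1}\Omega^p\mid df\wedge\eta\in\Omega^{p+1}\},\qquad
D(\cA)=\{\theta\mid\theta(f)\in(f)\}.
\]
A form with at most simple poles along $\cA$ is logarithmic if and only if $d\ell_i\wedge\eta$ has no pole along $\ell_i=0$, for every $i$. We use the following facts from \cite[Chapter 4]{OT}. The modules $\Omega^p(\cA)$ are graded and reflexive, $\Omega^0(\cA)=R$, and $\Omega^1(\cA)=D(\cA)^*$. Logarithmic forms are closed under wedge product, under $d$, and under contraction with $D(\cA)$. The localization of $\Omega^p(\cA)$ at a prime $\fp$ depends only on the $\ell_i$ that lie in $\fp$, and the forms of a product of arrangements are given by the K\"unneth formula.

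Let $E=\sum x_i\partial_i$ be the Euler derivation and $\iota$ the contraction with $E$. Then $D(\cA)=RE\oplus D_0$, where $D_0=\{\theta\mid\theta(f)=0\}$. Set
\[
\omega_f=\frac{df}{f},\qquad \xi=\sum_iT_i\,dx_i,\qquad \lambda=\iota\xi=\sum_ix_iT_i,
\]
and
\[
N=N(\cA)=H^2_\fm(\Omega^1(\cA)).
\]
The operators $d$, $\iota$ and $\eta\wedge-$, for a logarithmic form $\eta$, extend to localizations. Hence they act on \v Cech complexes and on local cohomology. Since $H^2_\fm(R)=0$, we have
\begin{equation}\label{iota}
\iota v=0\quad\text{for all }v\in N.
\end{equation}

For a curve $Z\subset\PP^3$ with unmixed ideal $I_Z$, let $M(Z)=H^1_\fm(R/I_Z)$ be its Hartshorne--Rao module. The \emph{Jacobian curve} $C$ of $\cA$ is defined by the intersection $I_C$ of the primary components of $J_f$ of height two.

\begin{Proposition}\label{rao}
There are isomorphisms
\[
N\simeq H^0_\fm\bigl(\Ext^3_R(R/J_f,R)\bigr)(-m)\simeq\Ext^3_R(R/I_C,R)(-m).
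\]
In particular $N$ has finite length and is, up to shift, the $k$-dual of $M(C)$.
\end{Proposition}

\begin{proof}
Take a graded free resolution $F_\bullet$ of $D_0$, and put $U=\coker(F_0^*\to F_1^*)$. The exact sequence $0\to D_0^*\to F_0^*\to F_1^*\to U\to0$ gives $N\simeq H^2_\fm(D_0^*)\simeq H^0_\fm(U)$. As $U/\Ext^1_R(D_0,R)$ embeds in $F_2^*$, this equals $H^0_\fm(\Ext^1_R(D_0,R))$. Now $D_0$ is a second syzygy of $(R/J_f)(m)$, which gives the first isomorphism.

The module $V=I_C/J_f$ has dimension at most one, so there is an exact sequence
\[
0\to\Ext^3_R(R/I_C,R)\to\Ext^3_R(R/J_f,R)\to\Ext^3_R(V,R).
\]
The first term has finite length because $I_C$ is unmixed. The last term equals $\Ext^3_R(V/H^0_\fm(V),R)$, which is zero or Cohen--Macaulay of dimension one. This gives the second isomorphism, and local duality gives the final assertion.
\end{proof}

Consider the $R[T]$-linear map
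\[
\Psi:N[T]\longrightarrow H^2_\fm(\Omega^3(\cA))[T],\qquad \Psi(u)=\omega_f\wedge\xi\wedge u,
\]
and set $K=\ker\Psi$. In $k$-bases, $\Psi$ is a matrix of linear forms in $T_1,\ldots,T_4$.

\begin{Theorem}\label{equations}
For every arrangement of rank four, $\cQ/\cL\simeq K\sh{-2}$.
\end{Theorem}

\begin{proof}
Let $A^p=\{\alpha\in\Omega^p\mid df\wedge\alpha=0\}$. These are the modules of Koszul cycles of the partial derivatives. They are reflexive, $A^4=\Omega^4\simeq R$, and $A^1=R\,df$ because $J_f$ has height two.

The kernel of $\omega_f\wedge-$ on $\Omega^p(\cA)$ is $f^{-1}A^p$. The identity $\iota(\omega_f\wedge\eta)+\omega_f\wedge\iota\eta=m\eta$ shows that this kernel equals $\omega_f\wedge\Omega^{p-1}(\cA)$ and is a direct summand of $\Omega^p(\cA)$. In particular $A^2\simeq\Omega^1(\cA)/R\omega_f$. We obtain an isomorphism and an injection
\begin{equation}\label{ident}
N\xrightarrow{\ df\wedge\ }H^2_\fm(A^2),\qquad
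H^2_\fm(A^3)\xrightarrow{\ 1/f\ }H^2_\fm(\Omega^3(\cA)).
\end{equation}
By self-duality of the Koszul complex, the approximation complex $\mathcal Z$ of $J_f$ is
\begin{equation}\label{Z}
0\to A^1[T]\sh{-3}\to A^2[T]\sh{-2}\to A^3[T]\sh{-1}\to A^4[T]\to0,
\end{equation}
with differential $\xi\wedge-$. Its zeroth homology is $\Sym(J_f)$.

\medskip\noindent{\bf Claim.} The complex \eqref{Z} is acyclic.

At a prime of height at most two, $J_f$ is the unit ideal or is generated by the two partial derivatives of a reduced binary form; see the proof of \cite[Proposition 3.3]{NS}. These form a regular sequence, so \eqref{Z} is acyclic there \cite{HSV}. At a prime of height at least three, the term in homological degree $i$ has depth at least $i$. Apply the acyclicity lemma to each $T$-degree, localized at a minimal prime of the support of the higher homology. This proves the claim.

\medskip
Omitting shifts, we therefore have exact sequences
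\begin{equation}\label{split}
0\to A^1[T]\to A^2[T]\to B\to0,\qquad 0\to B\to A^3[T]\to\cL\to0.
\end{equation}
The ideal $J_f$ is of linear type away from $\fm$, so that $\cQ/\cL=H^0_\fm(\Sym(J_f))\simeq H^1_\fm(\cL)$ by \cite[Remark 3.1, Proposition 3.3]{NS}. Since $A^1$ is free, $H^2_\fm(B)\simeq H^2_\fm(A^2)[T]$. Since $A^3$ is reflexive, $H^1_\fm(A^3)=0$. Thus
\[
\cQ/\cL\simeq\ker\bigl(H^2_\fm(A^2)[T]\sh{-2}\xrightarrow{\ \xi\wedge\ }H^2_\fm(A^3)[T]\sh{-1}\bigr).
\]
Under \eqref{ident} this map becomes $-\Psi$.
\end{proof}

\begin{Corollary}\label{rt}
The following are equivalent: $J_f$ is of linear type; $(\cQ/\cL)_2=0$; $N=0$; the curve $C$ is arithmetically Cohen--Macaulay. If they fail, the relation type of $J_f$ is $2+r$, where $r$ is the largest $T$-degree of a minimal generator of the $S$-module $K$.
\end{Corollary}

\begin{proof}
Choose the coordinates $x_i$ among the forms $\ell_j$. If $v$ lies in the socle of $N$, then $dx_i\wedge v=(dx_i/x_i)\wedge x_iv=0$ for all $i$, so $v\in K$. Hence $N\neq0$ implies $(\cQ/\cL)_2\neq0$. The equivalences now follow from Theorem~\ref{equations} and Proposition~\ref{rao}. For $j\geq2$, the ideal $\cQ$ needs a generator of $T$-degree $j$ if and only if $(\cQ/\cL)_j\neq S_1(\cQ/\cL)_{j-1}$. This gives the last statement.
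\end{proof}

The condition $N=0$ is tameness in rank four, so its sufficiency is a case of Walther's theorem. It holds if $\cA$ has no $3$-circuit, for then $I_C$ is the perfect ideal of $(m-1)$-fold products of the $\ell_i$. In particular, \cite[Question 4.4]{NS} has an affirmative answer.

\begin{Theorem}\label{cm}
For an arrangement of rank four, the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\cR(J_f)$ is Cohen--Macaulay.
\item[{\rm (b)}] $\Psi=0$.
\item[{\rm (c)}] $m\,dy\wedge v=\omega_f\wedge yv$ in $H^2_\fm(\Omega^2(\cA))$, for all $y\in R_1$ and $v\in N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Condition (b) says that $\omega_f\wedge dy\wedge v=0$ for all $y$ and $v$. Applying $\iota$ and \eqref{iota} gives (c). Conversely, the wedge product of (c) with $\omega_f$ gives (b).

Put $P=R[T]$ and $\cR=\cR(J_f)$, a domain of codimension three over $P$. Then (a) means that $\Ext^i_P(\cR,P)=0$ for $i\geq4$. The modules $A^2$ and $A^3$ have projective dimension at most two. So \eqref{split} gives $\Ext^i_P(\Sym(J_f),P)=0$ for $i>4$, and
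\[
\Ext^4_P(\Sym(J_f),P)\simeq\coker\bigl(\Ext^2_R(A^3,R)[T]\sh{1}\to\Ext^2_R(A^2,R)[T]\sh{2}\bigr).
\]
By local duality the map on the right is, up to sign, the transpose $\Psi^t$ of $\Psi:N[T]\to H^2_\fm(A^3)[T]$. As $K$ is finite over $S$, duality also gives $\Ext^{4+i}_P(K,P)\simeq\Ext^i_S(K,S)$. From Theorem~\ref{equations} we get an exact sequence
\[
0\to\Ext^4_P(\cR,P)\to\coker\Psi^t\xrightarrow{\ \gamma\ }\Hom_S(K,S)\sh{2}\to\Ext^5_P(\cR,P)\to0,
\]
together with $\Ext^{5+i}_P(\cR,P)\simeq\Ext^i_S(K,S)\sh2$ for $i\geq1$.

If (a) holds, then $K$ is free over $S$ and $\gamma$ is an isomorphism, so $\coker\Psi^t$ is free. A matrix of linear forms with free cokernel is zero, and (b) follows.

If (b) holds, then $K=N[T]$ is free over $S$, and the source and target of $\gamma$ are both isomorphic to $N^\vee[T]\sh{2}$, where $N^\vee$ is the $k$-dual of $N$. The only possible associated prime of this module is $\fm P$, of height four. The local ring $\cR_{\fm P}$ is zero or a domain of dimension one, so $\Ext^4_P(\cR,P)_{\fm P}=0$. Hence $\gamma$ is injective. It is then bijective in each $T$-degree by comparison of dimensions, and (a) follows.
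\end{proof}

\section{The relation type problem}\label{s3}

Let $\cA_0$ be an arrangement of rank four, with defining polynomial $f_0$ of degree $m_0$. Call a plane $H=V(h)$ \emph{transversal} to $\cA_0$ if it contains no nonzero flat of $\cA_0$. Equivalently, $H$ avoids the finitely many points of $\PP^3$ that are flats. Put $\cA=\cA_0\cup\{H\}$, so that $f=f_0h$. The flats of $\cA$ are those of $\cA_0$ and their intersections with $H$. Thus all transversal planes give the same lattice.

Let $\cA^H$ be the arrangement induced on $H$. We need the restriction and residue maps of Ziegler \cite{Z}; see also \cite{AD}. For a form $\alpha$ with no pole along $H$, let $\rho(\alpha)$ be its pull-back to $H$. If $\beta$ has no pole along $H$ either, put $\res(\frac{dh}{h}\wedge\alpha+\beta)=\rho(\alpha)$. We use the same letters for the induced maps on local cohomology.

\begin{Lemma}\label{trans}
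Let $H$ be transversal to $\cA_0$.
\begin{enumerate}
\item[{\rm (i)}] The inclusion $\Omega^1(\cA_0)\subset\Omega^1(\cA)$ induces an isomorphism $N(\cA_0)\simeq N(\cA)$. We denote both modules by $N$.
\item[{\rm (ii)}] The kernel of $\rho:N\to H^2_\fm(\Omega^1(\cA^H))$ is $hN$.
\item[{\rm (iii)}] The $R$-linear map $\tau=\iota\circ\res:\Omega^3(\cA)\to\Omega^1(\cA^H)$ satisfies $\tau(\omega_f\wedge\alpha)=\rho(\iota\alpha)$ for $\alpha\in\Omega^2(\cA_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\fp\neq\fm$ be a prime containing $h$. The planes of $\cA_0$ whose forms lie in $\fp$ meet in a nonzero flat, which is not contained in $H$. So there are coordinates $y_1,y_2,y_3,h$ in which these planes come from an arrangement $\cB$ in the variables $y_i$. After extending scalars to $R_\fp$,
\[
\Omega^p(\cA_0)=\Omega^p(\cB)\oplus dh\wedge\Omega^{p-1}(\cB),\qquad
\Omega^p(\cA)=\Omega^p(\cB)\oplus\frac{dh}{h}\wedge\Omega^{p-1}(\cB),
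\]
and $\cA^H$ is given by $\cB$. The modules $\Omega^p(\cA^H)$ are reflexive over $R/(h)$. It follows that $\rho$ maps $\Omega^p(\cA_0)$ to $\Omega^p(\cA^H)$ with cokernel of finite length, and that $\res$ maps $\Omega^p(\cA)$ to $\Omega^{p-1}(\cA^H)$.

A form in $\Omega^1(\cA)$ has zero residue exactly when it has no pole along $H$, and $\res(dh/h)=1$. Hence
\[
0\to\Omega^1(\cA_0)\to\Omega^1(\cA)\xrightarrow{\res}R/(h)\to0
\]
is exact. Since $R/(h)$ has depth three, (i) follows.

For $\eta\in\Omega^1(\cA_0)$ we have $\rho(\eta)=0$ if and only if $h$ divides $dh\wedge\eta$, that is, if and only if $\eta/h\in\Omega^1(\cA)$. So
\[
0\to\Omega^1(\cA)\xrightarrow{\ h\ }\Omega^1(\cA_0)\xrightarrow{\ \rho\ }\Omega^1(\cA^H)
\]
is exact. The cokernel of $\rho$ has finite length and does not affect $H^2_\fm$. Together with (i), this gives (ii).

Finally, $\omega_f=\omega_{f_0}+dh/h$ gives $\res(\omega_f\wedge\alpha)=\rho(\alpha)$, and $\iota$ commutes with $\rho$ because $E$ is tangent to $H$.
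\end{proof}

\begin{Proposition}\label{lefschetz}
Suppose that $\cR(J_{f_0})$ is Cohen--Macaulay and $H$ is transversal to $\cA_0$. Then the module $K$ of $\cA=\cA_0\cup\{H\}$ is
\[
K=\{u\in N[T]\mid\lambda u\in hN[T]\}.
\]
In particular, $\cR(J_f)$ is Cohen--Macaulay if and only if $hN=\fm N$.
\end{Proposition}

\begin{proof}
Let $u\in N[T]$. By Lemma~\ref{trans}(iii) and \eqref{iota},
\[
\tau\Psi(u)=\rho(\iota(\xi\wedge u))=\rho(\lambda u).
\]
So $\Psi(u)=0$ implies $\lambda u\in hN[T]$, by Lemma~\ref{trans}(ii).

Conversely, suppose that $\lambda u=hv$ with $v\in N[T]$. Theorem~\ref{cm}(c) for $\cA_0$ gives $m_0\,\xi\wedge u=\omega_{f_0}\wedge\lambda u$. Therefore
\[
m_0\Psi(u)=\omega_f\wedge\omega_{f_0}\wedge hv=\frac{dh}{h}\wedge\omega_{f_0}\wedge hv=-\,\omega_{f_0}\wedge dh\wedge v,
\]
which is zero by Theorem~\ref{cm}(b) for $\cA_0$. The last assertion follows from Theorem~\ref{cm} for $\cA$.
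\end{proof}

We now produce arrangements $\cA_0$ with prescribed $N$. The proof uses the logarithmic derivation attached to a multiple point, which is familiar for line arrangements; see \cite{D}.

\begin{Proposition}\label{realize}
Let $Z\subset\PP^3$ be a nonempty reduced union of finitely many lines defined over $k$. There is an arrangement $\cA_0$ of rank four over $k$ such that:
\begin{enumerate}
\item[{\rm (i)}] $N(\cA_0)$ is a shift of $M(Z)$ and lies in negative degrees.
\item[{\rm (ii)}] $\cR(J_{f_0})$ is Cohen--Macaulay.
\end{enumerate}
Given a line $\Lambda\not\subset Z$ over $k$ that contains no singular point of $Z$, one can also require:
\begin{enumerate}
\item[{\rm (iii)}] No point of $\Lambda$ lies on three planes of $\cA_0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $c\geq1$ such that $\fm^cM(Z)=0$, $M(Z)_j=0$ for $j\geq c$, and $I_Z$ is generated in degrees at most $c$. All general choices below can be made over $k$.

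Let $\cB$ consist of two general planes through each line of $Z$, and enough further general planes to make $b=|\cB|\geq2c+1$. Each line of $Z$ lies on exactly two planes of $\cB$. Call the other lines in which two planes of $\cB$ meet \emph{residual}.

Let $\pi$ be the projection to $\PP^2$ from a general point $O$. Let $\cC_0$ consist of the images of the residual lines and further general lines, at least $c+1$ in all. Choose a general point $O'\in\PP^2$. Let $\cC_1$ consist of the lines joining $O'$ to the multiple points of $\cC_0$ and further general lines through $O'$, at least $c+2$ in all. The point $O'$ is modular for $\cC=\cC_0\cup\cC_1$, so $\cC$ is free with exponents $(1,|\cC_1|-1,|\cC_0|)$ by \cite[Theorem 4.58]{OT}. Call the planes through $O$ lying over the lines of $\cC$ \emph{vertical}, and let $\cA_0$ be the union of $\cB$ and the vertical planes.

Every residual line lies on a vertical plane. No line of $Z$ does, because its image differs from those of the residual lines and does not contain $O'$.

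Choose coordinates with $O=(0:0:0:1)$, and scale the forms $\ell_1,\ldots,\ell_b$ of $\cB$ so that $\partial_4\ell_i=1$. Put $g=\ell_1\cdots\ell_b$. Then $g\partial_4\in D(\cA_0)$, and contraction with it is a map $\phi:\Omega^1(\cA_0)\to R$ of degree $b-1$.

\medskip\noindent{\bf Claim.} With $F=\Omega^1(\cC)\otimes_{k[x_1,x_2,x_3]}R$, there is an exact sequence
\begin{equation}\label{bourbaki}
0\to F\to\Omega^1(\cA_0)\xrightarrow{\ \phi\ }I_Z(b-1)\to0.
\end{equation}

A form in $\ker\phi$ has the shape $\eta=\sum_{j\leq3}a_j\,dx_j$. The coefficient of $dx_4\wedge dx_j$ in $d\ell_i\wedge\eta$ is $a_j$, so $\eta$ has no pole along the planes of $\cB$. Hence $\ker\phi=F$, which is free.

Let $\fb$ be the image of $\phi$. It contains $\phi(d\ell_i/\ell_i)=g/\ell_i$, so its zero set lies in the union of $Z$ and the residual lines. At the prime of a line $V(\ell_i,\ell_j)\subset Z$, the module $\Omega^1(\cA_0)$ is generated by $d\ell_i/\ell_i$, $d\ell_j/\ell_j$ and regular forms. So $\fb$ localizes to $(\ell_i,\ell_j)$ there. Next let $X$ be a residual line, and let $\ell_1,\ldots,\ell_r$, say, be the forms of $\cB$ vanishing on it. The vertical plane through $X$ is $V(\ell_1-\ell_2)$, and
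\[
\eta_X=\frac{\ell_1\,d\ell_2-\ell_2\,d\ell_1}{(\ell_1-\ell_2)\,\ell_1\cdots\ell_r}\in\Omega^1(\cA_0),\qquad
\phi(\eta_X)=\frac{g}{\ell_1\cdots\ell_r}.
\]
This polynomial does not vanish on $X$. Thus $\fb$ and $I_Z$ agree at all primes of height at most two.

At a prime of height at least three, $F$ has depth at least three and $\Omega^1(\cA_0)$ has depth at least two. So $\fb$ has depth at least two there, and the prime is not associated to $R/\fb$. Hence $\fb=I_Z$, which proves the claim.

\medskip
Since $F$ is free, \eqref{bourbaki} gives $N(\cA_0)\simeq H^2_\fm(I_Z)(b-1)\simeq M(Z)(b-1)$. This lies in negative degrees because $b-1\geq2c$, and (i) is proved.

The module $F$ has a basis in degrees $0$, $2-|\cC_1|$ and $1-|\cC_0|$. By \eqref{bourbaki}, $\Omega^1(\cA_0)$ is therefore generated by one form $\eta_0$ of degree zero and by forms $\eta_1,\ldots,\eta_t$ of degree at most $-c$. For $i\geq1$, the polynomial $\iota\eta_i$ has negative degree, so it is zero. Since $\iota\omega_{f_0}\neq0$, we get $\iota\eta_0\neq0$. For $y\in R_1$, the form $m_0\,dy-y\,\omega_{f_0}$ has degree one and is killed by $\iota$. Hence it equals $\sum_{i\geq1}a_i\eta_i$ with $a_i\in\fm^{c+1}$. For $v\in N(\cA_0)$ this gives
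\[
(m_0\,dy-y\,\omega_{f_0})\wedge v=\sum_{i\geq1}\eta_i\wedge a_iv=0.
\]
Theorem~\ref{cm} now yields (ii).

For (iii), we check that each general choice above meets $\Lambda$ in new points. If a line of $Z$ meets $\Lambda$, its two planes meet $\Lambda$ in that one point, and different lines of $Z$ give different points. The other planes of $\cB$ meet $\Lambda$ in general points. In particular, every residual line $X$ is disjoint from $\Lambda$.

Let $p_X$ be the point where the plane $\langle O,X\rangle$ meets $\Lambda$. For a given $p\in\Lambda$, the equality $p_X=p$ forces $O\in\langle p,X\rangle$. For $X\neq X'$, the equality $p_X=p_{X'}$ forces $O$ into $\bigcup_{p\in\Lambda}\langle p,X\rangle\cap\langle p,X'\rangle$. This set has dimension at most two, since the two planes coincide for at most one $p$. So, for general $O$, the points $p_X$ are distinct and lie on no plane of $\cB$.

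The remaining lines of $\cC_0$ are general. Hence no multiple point of $\cC_0$ lies on $\pi(\Lambda)$, and for general $O'$ the lines of $\cC_1$ meet $\pi(\Lambda)$ in distinct new points.
\end{proof}

By Proposition~\ref{rao}, the Jacobian curve of $\cA_0$ has Hartshorne--Rao module $M(Z)^\vee$, up to shift. We apply the construction to the following curves.

\begin{Example}\label{curves}
Write $R=k[x,y,z,w]$. For $a,a'\geq1$ put
\[
G=\prod_{i=1}^a(x-iy),\qquad G'=\prod_{i=1}^{a'}(x+iy),\qquad Z=V(z,G)\cup V(w,G').
\]
The two plane curves are disjoint complete intersections, so the Mayer--Vietoris sequence gives
\[
M(Z)\simeq R/(z,w,G,G')=k[x,y]/(G,G').
\]
The only possible singular points of $Z$ are $(0:0:0:1)$ and $(0:0:1:0)$, and they are not on $\Lambda=V(z,w)$. Let $\cA_0(a,a')$ be an arrangement over $\mathbb Q$ given by Proposition~\ref{realize} for $Z$ and $\Lambda$. By (iii), the line $\Lambda$ contains no flat. So there are two kinds of transversal planes $H=V(h)$ over $\mathbb Q$:
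\begin{itemize}
\item a general plane through $\Lambda$, which we call \emph{special}; for it $hN=0$;
\item a general plane of $\PP^3$.
\end{itemize}
\end{Example}

\begin{Theorem}\label{main}
Let $e\geq2$ and $\cA_0=\cA_0(e-1,e-1)$. Let $\cA$ and $\cA'$, with defining polynomials $f$ and $f'$, be obtained from $\cA_0$ by adding a special plane and a general plane, respectively. They have isomorphic intersection lattices, and:
\begin{enumerate}
\item[{\rm (i)}] For $J_f$ one has $\cQ/\cL\simeq\bigoplus_{j=2}^eS\sh{-j}$ as $S$-modules. Hence $\cQ=(\cL,P_2,\ldots,P_e)$ with $\deg_TP_j=j$, no $P_j$ can be omitted, and $J_f$ has relation type $e$.
\item[{\rm (ii)}] $J_{f'}$ has relation type two.
\item[{\rm (iii)}] If $e\geq3$, neither Rees algebra is Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both added planes are transversal, so the lattices agree and Proposition~\ref{lefschetz} applies. Put $a=e-1$, and regrade $N=k[x,y]/(G,G')$ so that it is generated in degree zero. Since $G$ and $G'$ are coprime of degree $a$, for every nonzero linear form $l$ in $x,y$ over $\bar k$ we have
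\begin{equation}\label{quot}
(N\otimes_k\bar k)/(l)\simeq\bar k[t]/(t^a).
\end{equation}

(i) Here $hN=0$. So $K$ is the direct sum over $i$ of the kernels of
\[
\lambda=xT_1+yT_2:\ N_i\otimes S\longrightarrow N_{i+1}\otimes S.
\]
For $i\leq a-2$, the spaces $N_i$ and $N_{i+1}$ coincide with those of $k[x,y]$, so the map is injective. For $a-1\leq i\leq2a-2$, put $r=2a-2-i$. Then $\dim N_i=r+1$ and $\dim N_{i+1}=r$. By \eqref{quot}, the map is surjective at every point $(T_1:T_2)\in\PP^1$. It thus defines a surjection $\cO_{\PP^1}^{r+1}\to\cO_{\PP^1}(1)^r$, whose kernel is $\cO_{\PP^1}(-r)$ by comparison of degrees. Taking sections of all twists and adjoining $T_3,T_4$, we find that the kernel over $S$ is $S\sh{-r}$. Therefore
\[
K\simeq\bigoplus_{r=0}^{a-1}S\sh{-r},
\]
and Theorem~\ref{equations} gives the formula for $\cQ/\cL$. The space $(\cQ/\cL)_j/S_1(\cQ/\cL)_{j-1}$ has dimension one for $2\leq j\leq e$ and is zero otherwise. The statement on generators follows.

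(ii) Here $N/hN\simeq k[t]/(t^a)$, and $\lambda$ acts on it as $t\mu$ for a nonzero linear form $\mu\in S$. Hence $K=(hN+N_{a-1})[T]$, which is nonzero and generated in $T$-degree zero. Apply Corollary~\ref{rt}.

(iii) If $a\geq2$, then $\fm N$ needs two generators. So $hN\neq\fm N$ for every $h$, and Proposition~\ref{lefschetz} applies.
\end{proof}

\begin{Corollary}
The Cohen--Macaulayness of $\cR(J_f)$ is not determined by the intersection lattice.
\end{Corollary}

\begin{proof}
For $\cA_0(1,2)$ we have $N\simeq k[t]/(t^2)$ up to shift. A general plane satisfies $hN=\fm N$, while a special plane satisfies $hN=0\neq\fm N$. Apply Proposition~\ref{lefschetz}.
\end{proof}

The examples pass to higher rank by adding Boolean factors, as in \cite[Theorem 3.5]{NS}.

\begin{Corollary}
For every $n\geq4$ and $e\geq3$ there is an arrangement of rank $n$ whose Jacobian ideal has relation type at least $e$ and whose Rees algebra is not Cohen--Macaulay.
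\end{Corollary}

\begin{proof}
Take $f$ as in Theorem~\ref{main} and $\tilde f=fu_1\cdots u_{n-4}\in\tilde R=R[u_1,\ldots,u_{n-4}]$. At the prime $\fp=\fm\tilde R$ the $u_i$ are units, so $J_{\tilde f}\tilde R_\fp=J_f\tilde R_\fp$ by Euler's formula. The map $R_\fm\to\tilde R_\fp$ is faithfully flat. Hence the localized ideal has relation type $e$ and its Rees algebra is not Cohen--Macaulay. Localization does not increase the relation type and preserves Cohen--Macaulayness, so the assertion follows.
\end{proof}

\section{Around the annihilator of $f^s$}\label{s4}

Let $\cD$ be the Weyl algebra of $R$. The ideal $\Ann_{\cD[s]}(f^s)$ contains $D_0$ and $E-ms$. Modulo $E-ms$, every element of $\cD[s]$ is congruent to an element of $\cD$. So these operators of order one generate the annihilator whenever
\begin{equation}\label{orderone}
\Ann_\cD(f^s)=\cD\cdot D_0.
\end{equation}
The module $N$ also governs \eqref{orderone}, but with $d$ in place of $\xi\wedge-$.

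\begin{Proposition}\label{dmod}
For an arrangement of rank four, \eqref{orderone} holds if and only if the $k$-linear map
\[
N\longrightarrow H^2_\fm(\Omega^3(\cA)),\qquad v\longmapsto\omega_f\wedge dv,
\]
is injective.
\end{Proposition}

\begin{proof}
Put $\mathcal M=\cD/\cD D_0$, and identify $T_i$ with the symbol of $\partial_i$. The symbols of the elements of $D_0$ generate $\cL$.

\medskip\noindent{\bf Claim.} $\Ann_\cD(f^s)/\cD D_0=H^0_\fm(\mathcal M)$.

Let $P\in\Ann_\cD(f^s)$ have order $j$. The coefficient of $s^j$ in $f^{j-s}Pf^s$ is the symbol of $P$ evaluated at the partial derivatives of $f$. So this symbol lies in $\cQ$. By Theorem~\ref{equations}, $\fm^c\cQ\subseteq\cL$ for some $c$. Thus, for $g\in\fm^c$, the operator $gP$ is congruent modulo $\cD D_0$ to an annihilator of order less than $j$. By induction on $j$, the class of $P$ is killed by a power of $\fm$. The opposite inclusion holds because $\cD f^s$ has no $R$-torsion. This proves the claim.

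\medskip
The modules $A^p$ are stable under $d$ and under $dx_i\wedge-$. So $A^\bullet\otimes_R\cD$ is a complex of right $\cD$-modules, with differential
\[
\delta(\alpha\otimes P)=d\alpha\otimes P+\sum_i dx_i\wedge\alpha\otimes\partial_iP.
\]
The elements of $A^3$ are the contractions of $dx_1\wedge\cdots\wedge dx_4$ with derivations $\theta\in D_0$. Identifying $A^4\otimes_R\cD$ with $\cD$, the image under $\delta$ of such an element is $\operatorname{div}\theta+\theta=-\theta^t$, where $t$ denotes transposition. So the top cohomology is the transpose $\mathcal M^t$ of $\mathcal M$. The associated graded complex for the order filtration is \eqref{Z}. Hence there is no other cohomology.

The ring $\cD$ is free as a left $R$-module, and its left and right localizations at a polynomial agree. So the local cohomology of $A^p\otimes_R\cD$ for the right $R$-action is $H^q_\fm(A^p)\otimes_R\cD$. The dimension shifting in the proof of Theorem~\ref{equations} now gives
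\[
H^0_\fm(\mathcal M^t)\simeq\ker\bigl(H^2_\fm(A^2)\otimes_R\cD\xrightarrow{\ \delta\ }H^2_\fm(A^3)\otimes_R\cD\bigr).
\]
By Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}, a right $\cD$-module $V$ supported at $\fm$ has the form $(0:_V\fm)\otimes_kk[\partial_1,\ldots,\partial_4]$. So the functor $V\mapsto V/\sum_iV\partial_i$ is exact and faithful on such modules. It sends $\alpha\otimes P$ to $P(1)\alpha$, and therefore carries $\delta$ to
\[
d:H^2_\fm(A^2)\longrightarrow H^2_\fm(A^3).
\]
Thus \eqref{orderone} holds if and only if this map is injective. Since $d(df\wedge v)=-df\wedge dv$, the result follows from \eqref{ident}.
\end{proof}

\begin{Theorem}\label{ann}
Let $\cA=\cA_0\cup\{H\}$, with $H=V(h)$ transversal to the rank four arrangement $\cA_0$. Suppose that $hN=0$ and that $N$ vanishes in degree zero. Then $\Ann_{\cD[s]}(f^s)$ is generated by $D_0$ and $E-ms$.

In particular, for every $e\geq2$, this holds for the arrangement of relation type $e$ in Theorem~\ref{main}.
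\end{Theorem}

\begin{proof}
The map in Proposition~\ref{dmod} is graded. Let $v\in N=N(\cA_0)$ be nonzero and homogeneous of degree $j$, so that $j\neq0$. The operator $\iota d+d\iota$ multiplies a homogeneous form by its degree, and \eqref{iota} then gives $\iota\,dv=jv$. By Lemma~\ref{trans}(iii),
\[
\tau(\omega_f\wedge dv)=\rho(\iota\,dv)=j\,\rho(v).
\]
This is nonzero by Lemma~\ref{trans}(ii), because $hN=0$. So Proposition~\ref{dmod} applies. The arrangement in Theorem~\ref{main}(i) satisfies the hypotheses by Example~\ref{curves} and Proposition~\ref{realize}(i).
\end{proof}

For Question~\ref{q2} alone, ten planes suffice.

\begin{Example}
Take the polynomial of \cite[Example 3.4]{NS} and one more linear form:
\begin{gather*}
f_0=xyzw(w+y)(w+z)(w-x+y)(w-x+z)(w-x+y+z),\\
h=x+10y+100z+1000w.
\end{gather*}
The resolution computed there gives $\Ext^3_R(R/J_{f_0},R)\simeq k(12)$. So $N\simeq k(3)$ by Proposition~\ref{rao}, and $hN=0$. Each one-dimensional flat of $f_0$ is spanned by a vector of $3\times3$ minors of a matrix with entries $0,\pm1$. These minors have absolute value at most $4$, so $h$ does not vanish on such a vector, and $V(h)$ is transversal. For $f=f_0h$, the ideal $J_f$ is not of linear type by Corollary~\ref{rt}, while the annihilator of $f^s$ is generated in order one by Theorem~\ref{ann}.
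\end{Example}

Proposition~\ref{realize} realizes the Hartshorne--Rao modules of unions of lines, which is all that the results above require. We do not know how far it extends.

\begin{Question}
Is every graded $R$-module of finite length isomorphic, up to shift, to $N(\cA)$ for some arrangement $\cA$ of rank four?
\end{Question}

\end{document}
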